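# Gaussian-efficient confidence intervals for the variance, with an optimal remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez-Taboada and Ramdas gave a confidence interval for the variance of bounded data that is valid under martingale dependence. Its half-length is asymptotically $\sqrt{2V\log(2/\alpha)/n}$, where $V=\operatorname{Var}\|X-\mu\|^2$. Under the same assumptions we replace $\sqrt{2\log(2/\alpha)}$ by the Gaussian quantile $z_{1-\alpha/2}$. For i.i.d. data, and somewhat more generally, the expected half-length is at most $z_{1-\alpha/2}\sqrt{V/n}+C\log(4/\alpha)/n$. The constant $C$ does not depend on $n$, $\alpha$, the law or the dimension. Neither the leading constant nor the order of the remainder can be improved.

## 1. Setting and results

Let $(X_t)$ be adapted to a filtration $(\mathcal F_t)$, with values in a separable Hilbert space and $\|X_t\|\le 1/2$. Data in $[0,1]$ are covered by subtracting $1/2$. Write $E_{t}=E[\,\cdot\mid\mathcal F_t]$ and $\xi_t=\|X_t-\mu\|^2-\sigma^2$. We use three conditions, in which $\mu,\sigma^2,V$ are unknown constants.

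- **(A1)** $E_{t-1}X_t=\mu$ and $E_{t-1}\|X_t-\mu\|^2=\sigma^2$.
- **(A2)** $E_{t-1}\xi_t^2=V$.
- **(A3)** $E_{t-1}[\xi_t(X_t-\mu)]$ is nonrandom.

All three hold for i.i.d. data. Let $\Phi,\phi$ be the standard normal distribution function and density. For $\alpha\in(0,1)$ put
$$z=\Phi^{-1}(1-\alpha/2),\qquad L=\log(4/\alpha).$$

### Previous results

Maurer and Pontil [2] obtained a variance interval with first-order half-length $2\sigma\sqrt{2\log(2/\alpha)/n}$ for i.i.d. scalars.

Martinez-Taboada and Ramdas [1] gave an interval valid under (A1). Under (A2), its half-length times $\sqrt n$ tends almost surely to $\sqrt{2V\log(2/\alpha)}$. This matches the first term of the oracle Bernstein radius
$$\sqrt{2V\log(2/\alpha)/n}+O(L/n).$$
To my knowledge this is the best previous result for the variance under (A1).

The Gaussian constant has been reached in two neighbouring settings.

- For independent data it is known for bounded means [3, 4]. Laha and Austern [5] treat statistics with bounded first and second differences, which include the sample variance. Their error parameter is then of order $1/(V\sqrt n)$, so it degenerates as $V\to0$.
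- With martingale validity it is known for means [6, 7]. These Gaussian-efficiency theorems have an $o(n^{-1/2})$ remainder at a fixed nondegenerate i.i.d. law.

### New results

**Theorem 1.** Section 2 defines a nonrandomized interval $\mathcal C_n$, depending only on $\alpha$ and $X_1,\dots,X_n$, with the following properties.

**(a)** Under (A1), $P(\sigma^2\in\mathcal C_n)\ge1-\alpha$ for every $n$.

**(b)** Under (A1) and (A2), for fixed $\alpha$,
$$\limsup_{n\to\infty}\sqrt n\,|\mathcal C_n|/2\le z\sqrt V\quad\text{almost surely}.$$

**(c)** There is an absolute constant $C$ such that, under (A1)–(A3), for every $n$, $\alpha$ and $V\ge 0$,
$$\frac{E|\mathcal C_n|}{2}\le z\sqrt{\frac Vn}+\frac{C\log(4/\alpha)}{n}.$$

Parts (a) and (b) use exactly the hypotheses of [1]. At $\alpha=0.05$ the constant falls from $2.72$ to $1.96$, which asymptotically saves 48% of the sample. Part (c) also yields a result for means that goes beyond the first-order theorem of [6].

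**Corollary 2.** For observations in $[0,1]$ with constant conditional mean, there is a nonrandomized $1-\alpha$ interval for that mean with the following property. Whenever the conditional variance is a constant $v$, its expected half-length is at most $z\sqrt{v/n}+CL/n$.

Both terms in Theorem 1 are optimal, even if only i.i.d. validity is required.

**Proposition 3.** Let $D_n$ be nonrandomized $1-\alpha$ intervals for the variance, valid for all i.i.d. laws on $[0,1]$.

1. If $\limsup\sqrt n|D_n|/2\le c\sqrt V$ almost surely under some law with $V>0$, then $c\ge z$.
2. If $E|D_n|/2\le c\sqrt{V/n}+o(n^{-1/2})$ uniformly over laws, then $c\geq z$.
3. Under the point mass at $0$, where $V=0$, we have $|D_n|\ge\frac14\min\{1,\log(1/\alpha)/n\}$.

**Method and scope.** We use the stake $\phi(\Phi^{-1}(\text{wealth}))$ of [6] and a pilot sample, an idea going back to Stein. There are two new ingredients. First, we bet on clipped sample variances of shrinking blocks, which removes the unknown mean at no logarithmic cost. Second, we give a second-order power analysis that is uniform in $\alpha$ and $V$.

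The results concern a fixed sample size, and the endpoints are found by bisection. The constant $C$ is large and not optimized, and I claim no numerical advantage at moderate $n$.

### Standard tools

Constants $C$ and $O(\cdot)$ are absolute, and $C_p$ depends only on $p\ge2$. Besides Ville's inequality we use the following facts, in which $S_t$ is a martingale started at $0$.

- **Pinelis** [8, Theorem 3.5]. If $S_t$ is Hilbert-valued with increments of norm at most $1$, then $P(\max_{t\le m}\|S_t\|\ge x)\le2e^{-x^2/(2m)}$.
- **Freedman** [9]. If $S_t$ is real, its increments are bounded by $1$, and its total conditional variance is at most $v$, then $P(\max_t|S_t|\ge x)\le2e^{-x^2/(2v+2x/3)}$. Hence $\|\max_t|S_t|\|_p\le C_p\sqrt{v+1}$.
- **Burkholder.** For real $S_t$, $\|S_m\|_p^2\le C_p\sum_t\|S_t-S_{t-1}\|_p^2$.
- **Fan, Grama and Liu** [10]. For $x\ge-1$ and $0\le\lambda<1$, $\exp\{\lambda x-\frac{\lambda^2x^2}{2(1-\lambda)}\}\le1+\lambda x$.
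- **Mills' bounds.** For $x>0$, $\phi(x)/(1+x)\le\Phi(-x)\le\phi(x)/x$.

We have $z^2\le 2L$, and Mills' bounds give $2L\le z^2+2\log(1+z)+C$. Therefore
$$z\le\sqrt{2L}\le z+CL^{-1/4}.\tag{1}$$

## 2. The interval

Given any stretch of $m$ consecutive observations, relabel it $X_1,\dots,X_m$. Let $\bar X$ be its mean and put $Y_i=\|X_i-\bar X\|^2$. Let $\hat\sigma^2$ and $\hat s$ be the mean and standard deviation of the $Y_i$, both with divisor $m$.

If $n<64L$, output $[0,1/4]$. Parts (a) and (c) are then trivial. Otherwise put $\epsilon=\sqrt{L/n}\le1/8$ and proceed as follows.

**Step 1: pilot.** Let $s_t=\hat s(X_1,\dots,X_t)+4\epsilon$. Let $T$ be the least $t\in\{1,2,4,\dots\}$ with $ts_t\ge n\epsilon$. Put $s=s_T$ and $N=n-T$. Then $T<n/2$, $4\epsilon\le s\le1$ and $s^2N\ge8L$.

Put $m_j=1+\lceil 2j/(s^2L)\rceil$, and let $K$ be the largest integer with $m_1+\dots+m_K\le N$. Summing the $m_j$ gives
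$$s\sqrt{LN}-L-2\le K\le s\sqrt{LN}.\tag{2}$$

**Step 2: an empirical Bernstein interval.** Put $\ell=L$ if $K<L^{7/4}$, and $\ell=L+\log K$ otherwise. Let $\nu=\sqrt{2\ell/N}/s$. Since $\ell\le L+K\le s^2N/2$, we have $\nu\le1$. Compute $\hat\sigma^2,\hat s$ from the last $N$ observations and set
$$J=[\hat\sigma^2-r,\ \hat\sigma^2+r],\qquad r=\tfrac\nu2(1+\nu)^2\big(s^2+(\hat s+\nu s)^2\big)+\nu^2s^2 .$$
If $K<L^{7/4}$, output $\mathcal C_n=J$.

**Step 3: betting.** Otherwise, cut consecutive blocks of sizes $m_K,\dots,m_1$, in that order, from the last $N$ observations. The block index thus decreases with time. Put
$$\lambda_j=\sqrt L/j,\qquad b_j=j^{-2/5},\qquad A_j=3+8\log(4j^3),\qquad c_j=1-(j+2)^{-12}.$$
In block $j$, with $m=m_j$ and $\theta\in\mathbb R$, define
$$B_t(\theta)=\sum_{i\le t}\Big(Y_i-\frac{m-1}{m}\theta\Big),\qquad 0\le t\le m,$$
$$g_j^\pm=\begin{cases}\min\{\pm\lambda_jB_m(\theta),\,b_j\}&\text{if }\min_t(\pm\lambda_jB_t(\theta))\ge-b_j+\lambda_jA_j,\\-b_j&\text{otherwise,}\end{cases}\qquad a_j^\pm=g_j^\pm-j^{-3}.$$
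Two accounts start at $W_K^\pm=\frac\alpha2(1-1/K)$. An account that reaches $1$ stays there. Until then,
$$W_{j-1}^\pm=\min\{1,\ W_j^\pm+a_j^\pm H_j(W_j^\pm)\},\qquad H_j(W)=\min\Big\{\phi(\Phi^{-1}(c_jW)),\ \frac W{2b_j}\Big\}.$$
Output
$$\mathcal C_n=\{\theta\in J:\ W_0^+(\theta)<1,\ W_0^-(\theta)<1\}.$$

**The output is an interval**, possibly empty. The function $H_j$ is nonnegative and concave, vanishes at $0$, and has slope at most $1/(2b_j)$. Also $a_j^\pm\ge-2b_j$.

The map $W\mapsto\min\{1,W+aH_j(W)\}$ is nonnegative and nondecreasing on $[0,1]$. For $-2b_j\le a<0$ this follows from the slope bound. For $a\ge0$ the map is concave and attains its maximum at $W=1$.

The map is also nondecreasing in $a$. Since $a_j^+$ is nonincreasing in $\theta$, so is $W_0^+$. Likewise $W_0^-$ is nondecreasing in $\theta$.

## 3. Coverage: proof of Theorem 1(a)

Condition on $\mathcal F_T$. The assumptions continue to hold after the bounded stopping time $T$, and $s,N,K$ are now constants.

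For a stretch of length $m$ write
$$S_t=\sum_{i\le t}(X_i-\mu),\qquad\Sigma_t=\sum_{i\le t}\xi_i,\qquad G=\max_{t\le m}\|S_t\|^2/m.$$
We have $|\xi_i|\le1$, and Pinelis's inequality gives $P(G\ge x)\le2e^{-x/2}$. Let $\bar\xi$ and $s_\xi$ be the empirical mean and standard deviation of the $\xi_i$. Then
$$\hat\sigma^2-\sigma^2=\bar\xi-\|\bar X-\mu\|^2,\qquad|\hat s-s_\xi|\le\|\bar X-\mu\|.\tag{3}$$
The inequality holds because $Y_i-\xi_i+2\langle X_i,\bar X-\mu\rangle$ does not depend on $i$.

**Coverage of $J$.** Apply the Fan–Grama–Liu inequality to $\pm\xi_i$ with $\lambda=\nu/(1+\nu)$, followed by Markov's inequality. Apply Pinelis's inequality to $S_N$. Outside an event of probability $4e^{-\ell}$,
$$|\bar\xi|\le\tfrac\nu2\big((1+\nu)s^2+s_\xi^2+\bar\xi^2\big),\qquad\|\bar X-\mu\|\le\nu s.$$
Use $\bar\xi^2\le|\bar\xi|$, $(1-\nu/2)^{-1}\le1+\nu$ and (3). These give $\sigma^2\in J$. So $J$ fails with probability at most $\alpha$ if $K<L^{7/4}$, and at most $\alpha/K$ otherwise.

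**The accounts are supermartingales at $\theta=\sigma^2$.** Condition on the past before block $j$. The process
$$M_t=\Sigma_t-(\|S_t\|^2-t\sigma^2)/m$$
is a martingale with increments bounded by $3$. Expanding the squares gives
$$B_t(\sigma^2)=\Sigma_t+\frac{t\sigma^2}m-\frac{2\langle S_t,S_m\rangle}m+\frac{t\|S_m\|^2}{m^2}.\tag{4}$$
Thus $B_m(\sigma^2)=M_m$ and $|B_t(\sigma^2)-M_t|\le4G$.

Let $\tau$ be the first $t\ge0$ with $\lambda_jM_t<-b_j+3\lambda_j$, or $m$ if there is none. Then $\lambda_jM_\tau\ge-b_j$.

Suppose $4G\le A_j-3$. If $\tau<m$, then $\lambda_jB_\tau<-b_j+\lambda_jA_j$, so $g_j^+=-b_j$. If $\tau=m$, then $g_j^+\le\max\{\lambda_jM_m,-b_j\}$. In both cases $g_j^+\le\lambda_jM_\tau$.

In any case $g_j^+\le\lambda_jM_\tau+2$. Optional stopping therefore gives
$$Eg_j^+\le2P(4G>A_j-3)\le j^{-3}.$$
The same argument applies to $-M$. Hence both accounts are nonnegative supermartingales. By Ville's inequality the total error probability is at most $\alpha/K+\alpha(1-1/K)=\alpha$. ∎

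## 4. The pilot

Assume (A1) and (A2) from now on. For a stretch of length $m$, Freedman's inequality gives
$$\Big\|\tfrac1m\textstyle\sum_i\xi_i^2-V\Big\|_p\le C_p\big(\sqrt{V/m}+1/m\big).$$
If $V\ge1/m$, use $|\sqrt a-\sqrt V|\le|a-V|/\sqrt V$. Otherwise use $|\sqrt a-\sqrt V|\le|a-V|^{1/2}$. Together with (3) and $|s_\xi-(\frac1m\sum\xi_i^2)^{1/2}|\le|\bar\xi|$, this yields
$$\|\hat s-\sqrt V\|_p\le C_p/\sqrt m.\tag{5}$$

Put
$$s_*=\sqrt V+4\epsilon,\qquad t_*=n\epsilon/s_*\in[8,n/4],\qquad k=n\epsilon s_*\ge4L,$$
$$\Omega=\max_{t=1,2,4,\ldots\le n}\sqrt t\,|s_t-s_*|\,\min(t/t_*,\,t_*/t)^{1/4}.$$
Bounding the maximum by the sum and using (5) gives $\|\Omega\|_p\le C_p$. With $u=t/t_*$, the stopping rule reads $us_t/s_*\ge1$, and
$$|s_t/s_*-1|\le\Omega k^{-1/2}\max(u^{-3/4},u^{-1/4}).\tag{6}$$

Call the pilot **good** if $\Omega\le k^{1/4}/4$. Then (6) shows that the rule fails for $u\le1/2$ and holds for $u\ge2$. So a good pilot satisfies
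$$T\le4t_*,\qquad|s/s_*-1|\le2\Omega k^{-1/2}\le\tfrac12k^{-1/4}.\tag{7}$$
Put $\rho=V/s^2$. From (7) we get $\rho\le4$, $K\le3k/2$ and $|\sqrt\rho-1|\le k^{-1/4}+8L/k$. Hence
$$|\rho-1|\le CK^{-1/4}\qquad\text{if }K\ge L^{7/4}.\tag{8}$$
These consequences use only the event
$$\mathcal P=\{T\le4t_*,\ |s/s_*-1|\le k^{-1/4}/2\}\in\mathcal F_T,$$
which contains the event that the pilot is good.

We also need a bound for every pilot. At $t=T$ we have $u\ge s_*/s$, so (6) gives $s/s_*\le(1+\Omega)^4$. Also $s_*/s\le k$ and $\ell\le L+K\le2k(1+\Omega)^4$. By (5),
$$E[r^p\mid\mathcal F_T]^{1/p}\le C_p\sqrt{\ell/N}\,(s+s_*^2/s)\le C_pk^3(1+\Omega)^6/n.\tag{9}$$

## 5. Power of the betting tests

In this section we condition on $\mathcal F_T$. We assume that $\mathcal P$ holds and that $K\ge\max(K_0,L^{7/4})$. Put $j_0=\lceil C_0L^{6/5}\rceil$. Here $C_0$, and then $K_0$, are sufficiently large absolute constants. The constants in the one-step estimates do not depend on them.

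Parametrize the candidates by
$$\theta=\sigma^2-\kappa h,\qquad\kappa=\frac{(1+\rho)s^2\sqrt L}{2K},\qquad h_j=\frac{hj}K,\qquad|h|\le K^{0.3}.$$
Then $|h_j|\le j^{0.3}$. Since $L^{6/5}\le K^{24/35}$, we also have $j_0<K$ and $|h_{j_0}|\le1$. By (2),
$$\frac{s+V/s}{2\sqrt N}\le\kappa\le\frac{s+V/s}{2\sqrt N}\Big(1+\frac{3L}K\Big).\tag{10}$$
Define $z'$ by $\Phi(-z')=c_KW_K^\pm$. Since $(\log\Phi)'\ge\sqrt{2/\pi}$ on the negative axis, $z\le z'\le z+C/K$.

### 5.1 Block moments

Write $\lambda_jB_m(\theta)=\eta_j+d_j$, where
$$\eta_j=\lambda_jM_m,\qquad d_j=\lambda_j(m_j-1)\kappa h=(1+\rho)\frac{h_j}j\big(1+O(L/j)\big).$$

**Lemma 4.** Let $j\ge j_0$. Conditionally on the past before block $j$,
$$E\eta_j=0,\qquad\big\|\lambda_j\max_t|B_t(\sigma^2)|\big\|_p\le C_pj^{-1/2},\qquad|E\eta_j^3|\le C\sqrt L/j^2,$$
and $E\eta_j^2=2\rho/j+O(\sqrt L\,j^{-3/2})$. Under (A3) the last error improves to $O(L/j^2)$.

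*Proof.* We have $mV=2\rho j/L+O(1)$ and $j\ge L$. The maximal bound follows from (4), Freedman's inequality and $\|G\|_p\le C_p$.

Write $M_m=\Sigma_m-U$, where $U=\|S_m\|^2/m-\sigma^2$ and $\|U\|_p\le C_p$. The conditional variance of $\xi_t$ is constant, so $E\Sigma_m^3=\sum_tE\xi_t^3=O(mV)$. Hölder's inequality then gives $EM_m^3=O(mV+1)$.

Next, $EM_m^2=mV-2E[\Sigma_mU]+O(1)$, and $|E[\Sigma_mU]|\le C\sqrt{mV}$. Under (A3), orthogonality of martingale increments gives
$$E[\Sigma_mU]=\frac1m\sum_tE\big[\xi_t\big(\xi_t+2\langle S_{t-1},X_t-\mu\rangle\big)\big]=V.$$
Multiplying by the appropriate powers of $\lambda_j$ proves the lemma. ∎

Let $\mathcal G_j=\{\lambda_j\max_t|B_t(\sigma^2)|\le j^{-0.49}\}$. By Markov's inequality with large $p$, its conditional failure probability is at most $Cj^{-20}$. On $\mathcal G_j$ there is no clipping, because $j^{-0.49}+|d_j|+\lambda_jA_j\le b_j$. Thus, on $\mathcal G_j$,
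$$a_j^\pm=\pm(\eta_j+d_j)-j^{-3}.$$
We analyze the plus account and drop the sign. The minus account is identical, with $(h,\eta_j)$ replaced by $(-h,-\eta_j)$.

### 5.2 One step

Let $j>j_0$ and $0<W_j<1$. Put
$$y=y_j=\Phi^{-1}(c_jW_j),\qquad w=w_j=y_j+h_j,\qquad R=1+|y|+|h_j|.$$
The quantity $\Phi(w_j)$ will approximate the conditional probability of rejection.

Suppose that $R\le j^{1/3}$ and that $\mathcal G_j$ holds. Since $\phi(y)\le(1+|y|)\Phi(y)$, we have $H_j(W_j)=\phi(y)$. Define $y_{j-1}$ from the new wealth before its truncation at $1$:
$$\Phi(y_{j-1})=c_{j-1}\big(W_j+a_j\phi(y)\big)=\Phi(y)+x\phi(y),\tag{11}$$
$$x=c_{j-1}a_j-f,\qquad f=\Big(1-\frac{c_{j-1}}{c_j}\Big)\frac{\Phi(y)}{\phi(y)}.$$
We have $1-c_{j-1}/c_j\le Cj^{-13}$ and $y<\Phi^{-1}(c_j)\sim\sqrt{24\log j}$. Mills' bounds therefore give
$$0\le f\le \frac{C}{j\sqrt{\log j}},\qquad|x|\le Cj^{-0.49}.\tag{12}$$

Let $\Gamma(x)=\Phi^{-1}(\Phi(y)+x\phi(y))$. It solves $\Gamma'=e^{(\Gamma^2-y^2)/2}$ with $\Gamma(0)=y$. Since $R|x|$ is small, $\Gamma$ is well defined and $\Gamma'\le2$ on the range in (12). Its higher derivatives are
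$$\Gamma''=\Gamma\,\Gamma'^2,\qquad\Gamma'''=(1+2\Gamma^2)\Gamma'^3,\qquad\Gamma''''=(7\Gamma+6\Gamma^3)\Gamma'^4.$$
Hence
$$\zeta:=w_{j-1}-w_j=x+\frac{yx^2}2+\frac{1+2y^2}6x^3+O(R^3x^4)-\frac{h_j}j.\tag{13}$$

Put $h'=h_{j-1}$ and $w'=y+h'=w-h_j/j$. The derivative of $\Phi(\Gamma(x)+h')$ is exactly $\phi(w')e^{-h'(\Gamma(x)-y)}$. Therefore
$$\Phi(w_{j-1})=\Phi(w')+\phi(w')\Big[x-\frac{h'x^2}2+\frac{h'(h'-y)x^3}6+O(|h'|R^2x^4)\Big].\tag{14}$$
Every nonlinear term in (14) carries the factor $h'$, which is small in late blocks. This keeps the accumulated error free of logarithms.

### 5.3 The power bound

Assume (A3) for the rest of this section. The following terms are used only in the analysis. Stage $K$ is *reached*. A reached stage $j$ is

- *won* if $\Phi(y_j)\ge c_j$, which means $W_j=1$;
- otherwise *abandoned* if $w_j<-3\sqrt{\log j}$ or $j=j_0$;
- otherwise *active*.

Stage $j-1$ is reached if stage $j$ is active and $\mathcal G_j$ holds. Let $\mathcal E^\pm$ be the event that some stage of the $\pm$ account is won. Put $\psi(w)=(1+w^2)^{-3}$.

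**Lemma 5.** For $-\sqrt{2\log K}\le h\le K^{0.3}$,
$$P(\mathcal E^+)\ge\Phi(h-z')-e(h),\qquad e(h)=C\,\psi(h-z')\,\frac{L^{3/2}+|h|^3}K.$$

*Proof.* **Step 1: estimates at an active stage.** Here $R\le C(\sqrt{\log j}+|h_j|)\le Cj^{0.3}$, so Section 5.2 applies. We have $L\le j^{5/6}$ and $L|h_j|\le K^{4/7+0.3}j/K\le j^{0.9}$. Hence
$$R(L+R^2)\le Cj^{0.9}.\tag{15}$$
We also have
$$f\,(1+|w|)\phi(w)\le Cj^{-3}\psi(w).\tag{16}$$
This is immediate if $w>3\sqrt{\log j}$. Otherwise, $-h_j\le\frac jK\sqrt{2\log K}\le\sqrt{2\log j}$ gives $y\le(3+\sqrt2)\sqrt{\log j}$. Then $\Phi(y)/\phi(y)\le Cj^{10}$ and $f\le Cj^{-3}$.

Write $E^*Z=E[Z1_{\mathcal G_j}\mid\text{past}]$. On $\mathcal G_j$, the variable $x$ equals $c_{j-1}\eta_j$ plus a predictable term of size $O((1+|h_j|)/j)$. Lemma 4 therefore gives
$$\begin{aligned}E^*x&=(1+\rho)h_j/j-f+O(|h_j|L/j^2+j^{-3}),&E^*x^2&=2\rho/j+O\big((L+h_j^2)/j^2\big),\\|E^*x^3|&\le C(\sqrt L+|h_j|)/j^2,&E^*x^4&\le C/j^2.\end{aligned}\tag{17}$$
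Inserting these in (13) and using (15),
$$E^*\zeta=\frac{\rho w}j-f+O(j^{-1.1}),\qquad E^*\zeta^2=\frac{2\rho}j+O(j^{-1.1}),\qquad E^*|\zeta|^3\le Cj^{-3/2}.$$
For the middle estimate we used $E^*(\zeta-x)^2\le CR^2/j^2$.

**Step 2: few paths remain undecided.** Let $F\in\{\phi,\psi\}$. Then $F$, its first three derivatives and $wF'$ are all $O(\psi)$. Taylor's formula and (8) give
$$E^*F(w_{j-1})\le F(w)+\frac{F''(w)+wF'(w)}j+f|F'(w)|+Cj^{-1.1}\psi(w).$$
For $F=\phi$, use $\phi''+w\phi'=-\phi$ and (16).

For $F=\psi$, use $f\le C/j$. The ratio $(\psi''+w\psi'+C|\psi'|)/\psi$ tends to $-6$ as $|w|\to\infty$. So its numerator is at most $-3\psi+C_1\phi$ for some absolute constant $C_1>0$. We obtain
$$E^*\phi(w_{j-1})\le\Big(1-\frac1j\Big)\phi(w)+Cj^{-1.1}\psi(w),\qquad E^*\psi(w_{j-1})\le\Big(1-\frac2j\Big)\psi(w)+\frac{C_1}j\phi(w).$$
Put $u_j=C_1E[\phi(w_j);\,j\text{ reached}]/j$ and $v_j=E[\psi(w_j);\,j\text{ reached}]/j$. Then
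$$u_{j-1}\le u_j+Cj^{-1.1}v_j,\qquad v_{j-1}\le\frac{j-2}{j-1}v_j+\frac1{j-1}u_j.$$
So $\max(u_j,v_j)$ grows by at most the factor $1+Cj^{-1.1}$ at step $j$. The product of these factors is bounded. As $w_K=h-z'$,
$$E[\psi(w_j);\,j\text{ reached}]\le C\,\frac jK\,\psi(h-z').\tag{18}$$

**Step 3: $\Phi(w_j)$ is almost a submartingale.** By (17), the $E^*$-expectation of the bracket in (14) is
$$h_j/j-f+O\big(j^{-3}+|h_j|(L+R^2)/j^2\big).$$
On the other hand,
$$\Phi(w)=\Phi(w')+\phi(w')h_j/j+O(\psi(w)h_j^2/j^2).$$
At an active stage we have $\phi(w')\le C\phi(w)$, $R\le1+|w|+2|h_j|$ and $j^{-20}\le Cj^{-3}\psi(w)$. Together with (16), these give
$$E^*\Phi(w_{j-1})\ge\Phi(w_j)-C\psi(w_j)\Big(j^{-3}+\frac{|h_j|(L+h_j^2)}{j^2}\Big).\tag{19}$$

**Step 4: summation.** At a stage abandoned with $w_j<-3\sqrt{\log j}$, we have $\Phi(w_j)\le Cj^{-3}\psi(w_j)$. At any other abandoned stage, $j=j_0$ and $|w_j|\le C\sqrt{\log j_0}$, so $\Phi(w_j)\le C(\log j_0)^3\psi(w_j)$. At a won stage we use $\Phi(w_j)\le1$.

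Telescoping (19) and applying (18) gives
$$\Phi(h-z')-P(\mathcal E^+)\le\frac{C\psi(h-z')}K\Big[j_0(\log j_0)^3+\sum_{j\le K}\Big(\frac1{j^2}+\frac{|h|(L+h^2)}K\Big)\Big].$$
The bracket is at most $C(L^{3/2}+|h|^3)$. ∎

**Lemma 6.** If $|h|\le\sqrt{2\log K}$, then $\mathcal E^+$ and $\mathcal E^-$ are disjoint.

*Proof.* Suppose both occur. Let $j$ be the largest index at which either account wins. Every stage $i>j$ is active for both accounts, and $\mathcal G_i$ holds. With $\beta=c_i(\eta_i+d_i)$, equation (11) gives
$$\Phi(y_{i-1}^\pm)\le\Phi(y_i^\pm)\pm\beta\phi(y_i^\pm).$$
The function $\Phi+\beta\phi$ has derivative $(1-\beta y)\phi(y)$, which is positive between $y_i^+$ and $-y_i^-$. So $y_i^+\le-y_i^-$ implies
$$\Phi(y_{i-1}^+)\le\Phi(-y_i^-)+\beta\phi(y_i^-)\le1-\Phi(y_{i-1}^-).$$
Since $y_K^\pm=-z'<0$, induction gives $y_j^++y_j^-\le0$.

One account wins at $j$, so the other has $y_j\le-\Phi^{-1}(c_j)<-(3+\sqrt2)\sqrt{\log j}$. Since $|h_j|\le\sqrt{2\log j}$, that account is abandoned at $j$. This is a contradiction. ∎

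## 6. Expected length: proof of Theorem 1(c)

We first prove that, on $\mathcal P$,
$$E\big[|\mathcal C_n|/2\mid\mathcal F_T\big]\le\frac{z(s+V/s)}{2\sqrt N}+\frac{CL}N.\tag{20}$$

**Small $K$.** By (5) and $\rho\le4$,
$$E[r\mid\mathcal F_T]\le\frac{\sqrt{2\ell}\,(s+V/s)}{2\sqrt N}+\frac{C\ell}N.$$
If $K<L^{7/4}$, then $\ell=L$, and (2) gives $s/\sqrt N\le CL^{5/4}/N$. So (1) yields (20). If $L^{7/4}\le K<K_0$, then $\ell$ and $s\sqrt N$ are bounded, and the right side is $O(1/N)$.

**Large $K$.** Let $K\ge\max(K_0,L^{7/4})$. Following Pratt [11], we write the expected length as the integral of the probability of retaining $\theta$.

For $|h|\le\sqrt{2\log K}$, Lemmas 5 and 6 bound this probability by
$$\Phi(h+z')-\Phi(h-z')+e(h)+e(-h).$$
For $\sqrt{2\log K}<|h|\le K^{0.3}$, use only the account whose sign is that of $h$. This gives the same bound with $\Phi(-|h|)$ added. Now
$$\int_{\mathbb R}[\Phi(h+z')-\Phi(h-z')]\,dh=2z',\qquad\int_{\mathbb R}e(h)\,dh\le\frac{CL^{3/2}}K,\qquad\int_{\sqrt{2\log K}}^\infty\Phi(-h)\,dh\le\frac CK.$$

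It remains to treat $|h|>K^{0.3}$. Every point of $J$ has $|h|\le\Xi:=(|\hat\sigma^2-\sigma^2|+r)/\kappa$. By (3), Freedman's inequality, (9) and (10), we have conditionally $\|\Xi\|_p\le C_p\sqrt\ell\le C_pK^{2/7}$. Taking $p=91$,
$$E(\Xi-K^{0.3})_+\le K^{-27}E\,\Xi^{91}\le C/K.$$

Altogether, the conditional expected half-length is at most $\kappa(z+CL^{3/2}/K)$. By (2), $K\ge s\sqrt{LN}/C$. Then (10) and $z\le\sqrt{2L}$ give (20).

**Averaging over the pilot.** We have
$$\frac{s+V/s}2\le s_*+\frac{(s-s_*)^2}{2s},\qquad N^{-1/2}\le n^{-1/2}(1+T/n).$$
For a good pilot, (7) and $s_*/k=(nL)^{-1/2}$ therefore bound the right side of (20) by
$$\frac z{\sqrt n}(s_*+4\epsilon)\Big(1+\frac{4\Omega^2}k\Big)+\frac{CL}n\le z\sqrt{\frac Vn}+\frac{C(1+\Omega^2)L}n.$$
For any other pilot $k<(4\Omega)^4$, so (9) gives $E[r\mid\mathcal F_T]\le C(1+\Omega)^{18}/n$. Thus, almost surely,
$$E[|\mathcal C_n|/2\mid\mathcal F_T]\le z\sqrt{V/n}+C(1+\Omega)^{18}L/n.$$
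Taking expectations proves (c). ∎

## 7. Almost sure length: proof of Theorem 1(b)

This section does not use (A3), and constants may depend on $\alpha$ and $V$.

If $V=0$, then $k=4L$ and (9) gives $\|r\|_4=O(1/n)$. Markov's inequality and the Borel–Cantelli lemma give $\sqrt n\,r\to0$ almost surely.

Let $V>0$. Then $k\asymp\sqrt n$, so $P(\mathcal P^c)=O(n^{-2})$. Uniformly on $\mathcal P$ we have $K\asymp\sqrt n$ and $\sqrt n\,\kappa\to\sqrt V$. Condition on $\mathcal F_T$ and assume $\mathcal P$. Fix $\delta\in(0,1)$ and put
$$j_1=\lceil K^{0.9}\rceil,\qquad Z_j=\frac1K\sum_{j_1<i\le j}i\,\eta_i.$$
Burkholder's inequality gives $\|Z_j\|_p\le C_pj/K$. So, outside an event of probability $O(n^{-2})$, we have both $\mathcal G_j$ and $|Z_j|\le K^{0.01}j/K$ for all $j_1\le j\le K$.

For each $h\in\delta\mathbb Z$ with $|h|\le2K^{0.01}$, follow the plus account until it reaches $1$, or $w_j<-K^{0.02}$, or $j=j_1$, or some $\mathcal G_i$ fails. Before this time $R=O(K^{0.02})$. Equations (8), (12), (13) and Lemma 4 give, uniformly,
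$$\zeta=\eta_j+\frac{w_j}j+\frac{y_j}2\big(\eta_j^2-E[\eta_j^2\mid\text{past}]\big)+o(1/j).$$
Consequently,
$$(j-1)w_{j-1}-jw_j=j\eta_j+\frac{jy_j}2\big(\eta_j^2-E[\eta_j^2\mid\text{past}]\big)+o(1).$$
The stopped middle terms are martingale differences with $p$-norm $O(K^{0.02})$. By Burkholder's inequality and a union bound, their sum is at most $K^{0.6}$ in absolute value for every grid point, outside an event of probability $O(n^{-2})$. At the stopping index $j$ we therefore have
$$\frac jKw_j+Z_j=h-z+Z_K+o(1).$$

If we stopped because $w_j<-K^{0.02}$, the left side is negative. If we stopped at $j_1$ without reaching $1$, it is at most $o(1)$. So for large $n$, every grid point with $h\ge z-Z_K+\delta$ is rejected.

Since $|Z_K|\le K^{0.01}$, there is a grid point in $[z-Z_K+\delta,\ z-Z_K+2\delta]$. By monotonicity, every $h\ge z-Z_K+2\delta$ is rejected. In the same way, the minus account rejects every $h\le-z-Z_K-2\delta$.

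Hence $|\mathcal C_n|/2\le\kappa(z+2\delta)$ outside an event of probability $O(n^{-2})$. Apply the Borel–Cantelli lemma and let $\delta\downarrow0$ along a sequence. ∎

## 8. Means and lower bounds

**Proof of Corollary 2.** Let $U_t\in[0,1]$ have conditional mean $\vartheta$. Let $(e_t)$ be an orthonormal sequence, and let $(\varepsilon_t)$ be independent fair signs, independent of everything else. Put
$$X_t=\tfrac12\varepsilon_t\sqrt{U_t}\,e_t.$$
In the filtration enlarged by the signs, (A1) holds with $\mu=0$ and $\sigma^2=\vartheta/4$. Condition (A3) holds with value $0$. If the conditional variance of $U_t$ is $v$, then (A2) holds with $V=v/16$.

The interval $\mathcal C_n$ depends only on the inner products $\langle X_i,X_j\rangle$, which do not involve the signs. So $4\,\mathcal C_n$ is nonrandomized, and Theorem 1 gives the claim. ∎

**Proof of Proposition 3.** Parts 1 and 2 follow the classical local argument of Hájek and Le Cam. Fix a law $P$ with $V>0$, and fix $M>0$. For $|u|\le M$ and large $n$, define
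$$dP_u=(1+u\xi/\sqrt{nV})\,dP.$$
The variance of $P_u$ is $\sigma^2+u\sqrt{V/n}-u^2(E\xi X)^2/(nV)$. So the set of $u$ whose variance lies in $D_n$ has length at most $(1+o(1))\sqrt{n/V}\,|D_n|$.

Put $Z=\sum_{i\le n}\xi_i/\sqrt{nV}$. Taylor's formula gives, uniformly in $|u|\le M$,
$$\log(dP_u^n/dP^n)=uZ-u^2/2+o_P(1).$$
Give $u$ the uniform prior on $[-M,M]$. The likelihood ratios have second moments at most $e^{M^2}$, so the marginal law $\bar P$ of the data is contiguous to $P^n$. The posterior is therefore within $o_{\bar P}(1)$, in total variation, of $N(Z,1)$ conditioned on $[-M,M]$.

By Le Cam's third lemma, $Z\Rightarrow N(u,1)$ under $P_u^n$. So dropping the conditioning costs at most $1/M+o(1)$ in expected total variation. A set of length $2a$ has $N(Z,1)$-mass at most $2\Phi(a)-1$. Coverage thus forces
$$1-\alpha\le\bar E\Big[2\Phi\Big((1+o(1))\sqrt{n/V}\,|D_n|/2\Big)-1\Big]+\frac1M+o(1).$$
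In part 1, contiguity bounds the expectation by $2\Phi(c)-1+o(1)$. In part 2, the same bound follows from concavity of $\Phi$ on $[0,\infty)$ and the uniform convergence $V(P_u)\to V$. Letting $n\to\infty$ and then $M\to\infty$ gives $c\ge z$.

For part 3, let $q=\frac12\min\{1,\log(1/\alpha)/n\}$. Under Bernoulli$(q)$, the all-zero sample has probability $(1-q)^n>e^{-2qn}\ge\alpha$. On that sample $D_n$ must therefore contain both $0$ and $q(1-q)\ge q/2$. ∎
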